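\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\Br}{\operatorname{Br}}

\title{Multiplicative Invariant Fields and the Hurwitz Quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoshi, Kang and Yamasaki determined by computer the faithful $G$-lattices $M$
of rank $\le 6$ for which the unramified Brauer group of $\bC(M)^G$ is
non-zero. We prove their theorem by hand in rank $\le 4$, without the list of
the $710$ finite subgroups of $GL_4(\bZ)$ and without any rationality theorem.
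A cohomology class is viewed as an affine action on a real torus, and we study
the fixed points of one central involution. This forces $M$ to be the lattice
of Hurwitz quaternions and leads directly to the five groups
$D_4$, $Q_8$, $QD_8$, $SL_2(\bF_3)$, $GL_2(\bF_3)$. In ranks $5$ and $6$ we
obtain only part of their theorem: the vanishing of the Bogomolov multiplier in
rank $5$, the decomposable lattices of rank $5$, and the lattices of rank $6$
with two summands of rank one. The other cases are not reproved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{seInt}

Let $G$ be a finite group and $M$ be a faithful $G$-lattice. The group $G$ acts
on the quotient field $\bC(M)$ of the group algebra of $M$, and one asks
whether the multiplicative invariant field $\bC(M)^G$ is rational over $\bC$.
The answer is affirmative in rank $\le 3$, by work of Hajja and Kang completed
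by Hoshi and Rikuna \cite{HR}, and for decomposable lattices of rank $4$
\cite{HKK}. It is negative whenever the unramified Brauer group
$\Br_u(\bC(M)^G)$ is non-zero.

\begin{definition}
A group is {\it bicyclic} if it is abelian and generated by at most two
elements. For a $G$-module $N$, let $H^2_u(G,N)$ be the group of classes in
$H^2(G,N)$ which vanish on every bicyclic subgroup. The {\it Bogomolov
multiplier} is $B_0(G)=H^2_u(G,\bC^\times)$. We count the pairs $(G,M)$ up to
isomorphism, that is, as conjugacy classes of finite subgroups of $GL_n(\bZ)$.
\end{definition}

\begin{theorem}[{Saltman \cite[Theorem 12]{Sa}}]\label{thSa}
For a faithful $G$-lattice $M$,
\[ \Br_u(\bC(M)^G)\simeq B_0(G)\oplus H^2_u(G,M). \]
\end{theorem}

\begin{theorem}[{Hoshi, Kang, Yamasaki \cite[Theorem 1.10]{HKY}}]\label{thHKY}
In rank $\le 3$, $4$, $5$, $6$ there are respectively $0$, $5$, $46$, $1073$
pairs $(G,M)$ with $\Br_u(\bC(M)^G)\ne0$, namely those tabulated in
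{\rm\cite{HKY}}. Apart from $24$ pairs of rank $6$, they satisfy $B_0(G)=0$.
\end{theorem}

The proof in \cite{HKY} starts from the catalogues of the $710$, $6079$ and
$85308$ finite subgroups of $GL_n(\bZ)$, $n=4,5,6$, and evaluates both summands
by machine. Three of the five non-zero groups in rank $4$ are also calculated
by hand in \cite[Section 8]{HKY}. We know of no earlier proof by hand that the
list in rank $4$ is complete. We give one here. All five groups act on the same
lattice.

\begin{definition}\label{defL}
Identify the quaternions $\bH$ with $\bR^4$ by the basis $1,i,j,k$, and let
\[ L=\bZ^4+\bZ\cdot(\tfrac12,\tfrac12,\tfrac12,\tfrac12) \]
be the Hurwitz order. Let $D=\langle\sigma,\tau\rangle\subset GL(L)$, where
\[ \sigma(x)=(-x_2,x_1,x_3,-x_4),\qquad \tau(x)=(x_1,-x_2,-x_3,-x_4). \]
Regard $Q=\{\pm1,\pm i,\pm j,\pm k\}$ and $\omega=-(1+i+j+k)/2$ as lying in
$GL(L)$ by left multiplication, and put $\theta(x)=(j-k)x(j-k)^{-1}$.
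Conjugation by $\omega$ sends $i\mapsto j\mapsto k\mapsto i$, while $\theta$
sends $i,j,k,\omega$ to $-i,-k,-j,\omega^{-1}$. Thus
$\Sigma=\langle\omega,\theta\rangle\simeq S_3$ normalizes $Q$ and maps
isomorphically onto ${\rm Out}(Q)$, and $Q\rtimes\Sigma\simeq GL_2(\bF_3)$.
\end{definition}

\begin{theorem}\label{thMain}
Let $M$ be a faithful $G$-lattice of rank $\le4$. Then $B_0(G)=0$, and
$\Br_u(\bC(M)^G)\simeq H^2_u(G,M)$ is non-zero if and only if $(G,M)$ is
isomorphic to one of the five pairs $(G,L)$ of {\rm Table 1}. In particular it
is zero in rank $\le3$.
\end{theorem}

\begin{center}
Table 1: the five subgroups of $GL(L)$\\[1mm]
\begin{tabular}{llll}\hline
$G$ & structure & $H^2_u(G,L)$ & GAP ID in \cite{HKY}\\\hline
$D$ & $D_4$ & $\bZ/2\bZ$ & $(4,12,4,12)$\\
$Q$ & $Q_8$ & $(\bZ/2\bZ)^{\oplus2}$ & $(4,32,1,2)$\\
$\langle Q,\theta\rangle$ & $QD_8$ & $\bZ/2\bZ$ & $(4,32,3,2)$\\
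$\langle Q,\omega\rangle$ & $SL_2(\bF_3)$ & $(\bZ/2\bZ)^{\oplus2}$ & $(4,33,3,1)$\\
$\langle Q,\omega,\theta\rangle$ & $GL_2(\bF_3)$ & $\bZ/2\bZ$ & $(4,33,6,1)$\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thHigher}
Let $M$ be a faithful $G$-lattice.\\
{\rm (1)} If $M$ has rank $5$, then $B_0(G)=0$.\\
{\rm (2)} Among the pairs $(G,M)$ with $M$ decomposable of rank $5$, exactly
$19$ satisfy $\Br_u(\bC(M)^G)\ne0$.\\
{\rm (3)} Among the pairs with $M$ a direct sum of lattices of ranks $4,1,1$,
exactly $59$ satisfy $\Br_u(\bC(M)^G)\ne0$.\\
The pairs in {\rm (2)} and {\rm (3)} are described in Section $\ref{seHigher}$.
\end{theorem}

\begin{remark}
(1) These results fall short of the whole of Theorem \ref{thHKY}. They give it
in full in rank $\le4$. For $H^2_u(G,M)$ with $M$ indecomposable of rank $5$,
and for the lattices of rank $6$ outside Theorem \ref{thHigher} (3), we have no
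substitute for the computation in \cite{HKY}.\\
(2) No result of \cite{HKY} is used in the proofs. The last column of Table 1
only records the label which that paper gives to the group with the same
structure.\\
(3) The passage from $H^2(G,M)$ to affine actions is classical in
crystallography; see \cite{BBNWZ}. The reduction to Sylow subgroups is the same
as in \cite{HKY}. A similar fixed point condition for abelian subgroups is
studied on toric varieties, for another purpose, by Tschinkel and Zhang
\cite{TZ}.
\end{remark}

Here is the idea of the proof. A non-zero element of $H^2_u(G,M)$ is an affine
action on a real torus in which every bicyclic subgroup has a fixed point but
$G$ has none. In rank $4$, a Sylow $2$-subgroup then has a central involution
$z$ of determinant $1$, so that $z$ has trace $0$ or $z=-1$. In the first case
the fixed set of $z$ must be a pair of $2$-dimensional tori, and we find $D$.
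In the second it consists of $16$ points, and we find $Q$.

Section \ref{sePre} contains three fixed point lemmas. Section \ref{se2} treats
$2$-groups and Section \ref{seB} treats $B_0(G)$. Theorems \ref{thMain} and
\ref{thHigher} are proved in Sections \ref{sePT} and \ref{seHigher}.

\medskip
Notation and terminology: $D_4$ and $Q_8$ are the dihedral and quaternion
groups of order $8$, and $QD_8$ is the quasi-dihedral group of order $16$. We
write $W\simeq D_4$ for the group of signed permutation matrices in
$GL_2(\bZ)$, and $T[2]$ for the $2$-torsion of an abelian group $T$.

\section{Preliminaries and affine actions on real tori}\label{sePre}

We need the following classical facts. For (1)--(3) see
\cite[Theorem 1, Lemma 1, Theorem $1'$]{Se}, and for (4) see
\cite[Chapter 1]{Lo}.

\begin{theorem}\label{thMi}
{\rm (1)} For $n\le5$, the order of a finite subgroup of $GL_n(\bZ)$ divides
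$2^8\cdot3^2\cdot5$. Hence its Sylow subgroups of odd order are bicyclic.\\
{\rm (2)} If $g\in GL_n(\bZ)$ has finite order and $g\equiv1\pmod 2$, then
$g^2=1$.\\
{\rm (3)} A finite $2$-subgroup of $GL_n(\bQ)$ is conjugate in $GL_n(\bQ)$ to a
group of signed permutation matrices.\\
{\rm (4)} A finite $2$-subgroup of $GL_2(\bZ)$ is conjugate in $GL_2(\bZ)$ to a
subgroup of $W$, and $W$ is a maximal finite subgroup.
\end{theorem}

We also use three facts on quaternions \cite{CS}. Left ideals of $L$ are
principal. The unit group is $L^\times=\langle Q,\omega\rangle\simeq
SL_2(\bF_3)$. Every orthogonal transformation of $\bH$ has the form
$x\mapsto axb$ or $x\mapsto a\bar xb$.

\begin{definition}\label{defX}
Put $V=M\otimes\bR$ and $T=V/M$. Then $T[2]\simeq M/2M$, and
$H^2(H,M)\simeq H^1(H,T)$ for all $H\subset G$, compatibly with restriction. A
$1$-cocycle $f:G\to T$ defines an affine action
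\[ g*x=gx+f(g). \]
We write $X$ for the torus with this action. Moving the origin changes $f$ by a
coboundary, so the class of $f$ vanishes on $H$ if and only if
$X^H\ne\emptyset$. We call $X$ {\it exceptional} for $G$ if every bicyclic
subgroup has a fixed point and $G$ has none. Exceptional actions thus represent
the non-zero elements of $H^2_u(G,M)$.
\end{definition}

The following remarks will be used without comment. A non-empty $X^g$ is a
coset of $T^g$. In particular, an element with trivial linear part and with a
fixed point acts trivially. If $V^g=0$, then $X^g$ has exactly $|\det(g-1)|$
points. If $X$ is exceptional for $G$, it is exceptional for every subgroup
without fixed points, and each $g$ commuting with $c\in G$ has a fixed point on
$X^c$.

\begin{lemma}\label{lemT}
{\rm (1)} If $g$ and $h$ have fixed points on $X$ and $V^g+V^h=V$, then they
have a common fixed point.\\
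{\rm (2)} Let a finite $2$-group $P$ act affinely on a real torus of dimension
$\le2$. If every element has a fixed point, then so does $P$.
\end{lemma}
\begin{proof}
(1) Take $x\in X^g$ and $y\in X^h$. Write $y-x=u-v$ with $u\in T^g$ and
$v\in T^h$. Then $x+u=y+v$ is fixed by both.

(2) After adding trivial factors and factoring out the kernel, we may assume
$P\subset W$. Then $P$ is cyclic, or it is generated by two reflections with
different mirrors and (1) applies.
\end{proof}

\begin{lemma}\label{lemF}
Let a finite $2$-group $P$ act affinely on an affine space $S$ under a finite
$\bF_2$-vector space $U$, and suppose that every element has a fixed point. If
$U$ is a direct sum of subspaces of dimension $\le3$ which are permuted by $P$,
then $P$ has a fixed point.
\end{lemma}
\begin{proof}
First let $\dim U\le3$, and use induction on $\dim U$. We may assume that
$P\ne1$ acts faithfully on $S$. It then acts faithfully on $U$, so it embeds in
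the Sylow $2$-subgroup $D_4$ of $GL_3(\bF_2)$. Let $z$ be a central involution
of $P$. Since $S^z$ is a $P$-stable affine space of smaller dimension, it is
enough to show that every $g$ has a fixed point on $S^z$.

This is clear if $g\in\{1,z\}$. It is also clear if $g$ has order $4$, for then
$g^2=z$. Otherwise $g,z,gz$ are three involutions. An involution $s$ satisfies
$(s-1)^2=0$ on $U$, so $s-1$ has rank one and $s$ fixes half of $S$. Three
halves cannot be pairwise disjoint, and a point fixed by two of $g,z,gz$ is
fixed by all three.

In general, $S$ is a product of affine spaces of dimension $\le3$ which are
permuted by $P$. In each orbit of factors, choose one factor and a point of it
fixed by the stabilizer of that factor. The translates of these points are the
coordinates of a fixed point.
\end{proof}

\begin{lemma}\label{lemC}
Let $M$ have rank $4$ and let $X$ be exceptional for $G\subset GL(M)$. If a
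$2$-subgroup $P$ commutes with some $c\in G$ such that $c^2=-1$, then
$X^P\ne\emptyset$.
\end{lemma}
\begin{proof}
The set $X^c$ has four points and is an affine space under $T^c\subset T[2]$.
Every element of $P$ has a fixed point on it. Apply Lemma \ref{lemF}.
\end{proof}

\section{The case where $G$ is a $2$-group}\label{se2}

In this section $M$ has rank $4$, $G\subset GL(M)$ is a finite $2$-group, and
$X$ is exceptional for $G$. We prove two theorems.

\begin{theorem}\label{thD}
If $G$ has a central involution $z$ of trace $0$, then $(G,M)\simeq(D,L)$; in
particular $-1\notin G$. Moreover $H^2_u(D,L)\simeq\bZ/2\bZ$.
\end{theorem}

\begin{theorem}\label{thQ}
If $-1\in G$, then $G$ has a subgroup $H$ with $X^H=\emptyset$ and
$(H,M)\simeq(Q,L)$.
\end{theorem}

\begin{proof}[Proof of Theorem $\ref{thD}$]
Step 1. {\it The fixed set of $z$.}
Let $M_\pm=\{m\in M:zm=\pm m\}$, and let $T_\pm\subset T$ be the corresponding
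$2$-dimensional subtori. Then $T=T_++T_-$ and $T^z=T_++T_-[2]$. The group
$E=T_+\cap T_-\simeq M/(M_+\oplus M_-)$ lies in $T_-[2]$. Hence $X^z$ consists
of $4/|E|$ cosets of $T_+$.

If $E=0$, then $X=X/T_+\times X/T_-$. If $|E|=4$, then $X^z$ is a single torus,
on which every element has a fixed point. In both cases Lemma \ref{lemT} (2)
gives a fixed point of $G$. Therefore $E=\{0,e\}$ has order $2$, and
\[ X^z=Y\sqcup(Y+t),\qquad t\in T_-[2]\setminus E, \]
where $Y$ is a coset of $T_+$. Every $g$ has a fixed point on $X^z$, so it
preserves both components.

We have $ge=e$ and $gt=t+\varepsilon(g)e$ for a homomorphism
$\varepsilon:G\to\bZ/2\bZ$. By Lemma \ref{lemT} (2), $G$ fixes a point of
$X/T_-=Y/E$. Take a point of $Y$ above it as origin. The cocycle becomes
$f(g)=\alpha(g)e$ for a homomorphism $\alpha:G\to\bZ/2\bZ$. With
$\beta=\alpha+\varepsilon$, we get
\begin{equation}\label{eq1}
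g*y=gy+\alpha(g)e,\qquad g*(y+t)=gy+\beta(g)e+t\qquad(y\in T_+).
\end{equation}

\medskip
Step 2. {\it The action on $M_+$.}
Put $B=\{g\in G:e\notin(g-1)T_+\}$ and $\varphi=(\alpha,\beta)$. By
\eqref{eq1}, $g$ has no fixed point on $Y$ (resp.\ $Y+t$) exactly when $g\in B$
and $\alpha(g)=1$ (resp.\ $\beta(g)=1$). Hence $\varphi$ does not take the
value $(1,1)$ on $B$. Since $G$ has no fixed point on either component, Lemma
\ref{lemT} (2) gives
\[ g_1,g_2\in B,\qquad \varphi(g_1)=(1,0),\qquad\varphi(g_2)=(0,1). \]
If $n\in G$ acts trivially on $M_+$, then $n,ng_1,ng_2\in B$, which forces
$\varphi(n)=0$. So $\varphi$ factors through the image $\overline G$ of $G$ in
$GL(M_+)$. The images of $g_1,g_2$ are therefore non-trivial and not conjugate
in $\overline G$. They are reflections, because $g_1-1$ and $g_2-1$ are not
surjective on $T_+$.

Choose coordinates $x_3,x_4$ on $M_+$ with $\overline G\subset W$. A reflection
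$g$ which exchanges the axes fixes only one point of order $2$, namely
$(\frac12,\frac12)=(g-1)(\frac12,0)$, so it cannot come from $B$. Thus we may
assume that $g_1,g_2$ act as ${\rm Diag}(-1,1)$, ${\rm Diag}(1,-1)$. Since
$g_1,g_2\in B$, we have $e=(\frac12,\frac12)$ in $T_+$. These two reflections
are conjugate in $W$, so $\overline G\ne W$ and they generate $\overline G$.
Hence every $g$ acts on $M_+$ as
\[ {\rm Diag}\big((-1)^{\alpha(g)},(-1)^{\beta(g)}\big). \]

\medskip
Step 3. {\it The lattice.}
Choose coordinates $x_1,x_2$ on $M_-$ in which $G$ acts through $W$. Then
$\varepsilon(g)=1$ if and only if $g$ is non-trivial on $T_-[2]$, that is, if
and only if $g$ exchanges the two axes. As $\varepsilon(g_1)=1$ and $g_1e=e$,
we have $e=(\frac12,\frac12)$ in $T_-$ also. So $M$ is generated by
$M_-\oplus M_+=\bZ^4$ and $(\frac12,\frac12,\frac12,\frac12)$. This says that
$M=L$.

\medskip
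Step 4. {\it The group.}
An element which is trivial on $M_-$ has $\alpha=\beta$, so it is $1$ or $-z$.
Suppose that $-z\in G$. The bicyclic group $\langle-z,g_1\rangle$ has a fixed
point, represented by some $x\in\bR^4$. Since $\alpha(-z)=\alpha(g_1)=1$, the
lattice $L$ contains vectors of the forms
\[ (0,\,0,\,\tfrac12-2x_3,\,\tfrac12-2x_4)\quad\text{and}\quad
(*,\,*,\,\tfrac12-2x_3,\,\tfrac12). \]
The first makes $\frac12-2x_3$ an integer and the second makes it a
non-integer. This is absurd, so $G$ acts faithfully on $M_-$.

As $G$ is not bicyclic, it maps isomorphically onto $W$. The rotation of order
$4$ has $\varepsilon=1$, so after exchanging $x_3,x_4$ if necessary it comes
from $\sigma$. The reflection ${\rm Diag}(1,-1)$ has $\alpha=\beta$, and this
value is $1$ because $\varphi$ is surjective. So it comes from $\tau$, and
$G=D$.

\medskip
Step 5. {\it The group $H^2_u(D,L)$.}
Take $z=\sigma^2$, and let $\alpha,\beta$ be the characters by which $D$ acts
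on $x_3,x_4$. By Steps 1 and 2, every non-zero class in $H^2_u(D,L)$ is
represented by $\alpha e$ or $\beta e$. These cocycles differ by the coboundary
of $t$, so there is at most one such class.

Conversely, define $X$ by $\alpha e$. Then \eqref{eq1} describes the action on
$X^z$. The element $\sigma\tau$ has no fixed point on $Y$, and $\sigma$ has
none on $Y+t$, so $X^D=\emptyset$. Every $g$ has a fixed point on $X^z$,
because $\alpha(g)=0$, or $\beta(g)=0$, or $g=-1$ on $T_+$. Every abelian
subgroup of $D$ lies in some $\langle z,g\rangle$. Hence $X$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thQ}$]
Let $S$ be the fixed set of $-1$ on $X$. It is an affine space under
$T[2]\simeq M/2M$, on which every element of $G$ has a fixed point and $G$ has
none.

\medskip
Step 1. {\it The group $G/\{\pm1\}$ acts faithfully on $S$.}
Let $K$ be the kernel of the action of $G$ on $M/2M$. By Theorem \ref{thMi}
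(2), it has exponent $2$, and the maps $(1\pm g)/2$ with $g\in K$ are commuting
projections of $M$. So $M$ is the direct sum of the simultaneous eigenlattices
of $K$, and $G$ permutes them. By Lemma \ref{lemF} there is only one. Thus
$K=\{\pm1\}$.

\medskip
Step 2. {\it A quaternion subgroup.}
Choose $h\in G$ whose image in $G/\{\pm1\}$ is a central involution. Then $S^h$
is a $G$-stable affine space of dimension $\le3$. By Lemma \ref{lemF}, some
$g\in G$ has no fixed point on it. Put $H=\langle-1,g,h\rangle$. Then
\[ X^H=\emptyset,\qquad h^2=\pm1,\qquad gh=\pm hg. \]

The only central elements of $H$ with determinant $1$ are $\pm1$. Otherwise
there would be such an element $c\ne\pm1$ with $c^2=\pm1$. If $c^2=1$, then $c$
has trace $0$, contrary to Theorem \ref{thD} applied to $H$. If $c^2=-1$, we
contradict Lemma \ref{lemC}.

Since $g^2$ is central in $H$, it follows that $g^2=\pm1$. Hence $|H|\le8$, and
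$|H|=8$ because $H$ is not bicyclic. At least four elements of $H$ have
determinant $1$, so $H$ is not abelian.

Suppose that $H$ is dihedral, generated by involutions $a,b$. Each is conjugate
to its negative, so $V^a$ and $V^b$ are planes. They meet in $V^H=0$, and Lemma
\ref{lemT} (1) gives a fixed point of $H$. Therefore $H\simeq Q_8$, and we name
its elements $\pm1,\pm i,\pm j,\pm k$.

\medskip
Step 3. {\it The lattice.}
The element $\nu=1+i+j+k$ acts on $M/2M$ as the norm element of
$R=\bF_2[H/\{\pm1\}]$, which lies in every non-zero ideal of $R$. If
$\nu m\ne0$ for some $m\in M/2M$, then $Rm\simeq R$, and so $M/2M\simeq R$ by
dimension. This gives $H^1(H/\{\pm1\},M/2M)=0$, so that $H$ fixes a point of
$S$, which is false.

Hence $\nu M\subset2M$, and $M$ is a module over $\bZ[i,j,\nu/2]=L$. Having
rank $4$ over $\bZ$, it is isomorphic to a non-zero left ideal of $L$, and thus
to $L$.
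\end{proof}

\section{The Bogomolov multiplier in rank $\le5$}\label{seB}

Commuting elements $g,h\in G$ define a class $g\wedge h\in H_2(G,\bZ)$. The
group $B_0(G)$ consists of the characters of $H_2(G,\bZ)$ which kill all these
classes (compare \cite{Mo}). Equivalently, it consists of the central
extensions by $\bC^\times$ in which commuting elements have commuting lifts.

If $K$ is abelian, then $H_2(G\times K,\bZ)$ is generated by $H_2(G,\bZ)$ and
classes $g\wedge h$ with $h\in K$, by the K\"unneth formula. Hence
\begin{equation}\label{eq2}
B_0(G)=0\ \Longrightarrow\ B_0(G\times K)=0.
\end{equation}

\begin{theorem}\label{thB}
If $G$ is a finite subgroup of $GL_n(\bZ)$ with $n\le5$, then $B_0(G)=0$.
\end{theorem}
\begin{proof}
Cohomology is detected on Sylow subgroups, so by Theorem \ref{thMi} (1) we may
assume that $G$ is a $2$-group. By Theorem \ref{thMi} (3), $G$ embeds in
$(\{\pm1\}^4\rtimes D_4)\times\{\pm1\}$, where $D_4\subset S_4$. It is
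isomorphic to its image in the first factor, or to the product of that image
with $\{\pm1\}$. By \eqref{eq2} we may assume $G\subset\{\pm1\}^4\rtimes D_4$.

Put $A=G\cap\{\pm1\}^4$ and $P=G/A\subset D_4$. Suppose that
$0\ne\xi\in B_0(G)$, and let $\widetilde G$ be the corresponding extension.

\medskip
Step 1. {\it The class $\xi$ is inflated from $P$.}
This step adapts Bogomolov's argument for abelian-by-cyclic groups \cite{Bo}.
The preimage $\widetilde A$ of $A$ is abelian. The characters of
$\widetilde A$ which are the identity on $\bC^\times$ form an affine space $S$
under ${\rm Hom}(A,\bC^\times)$, and $G$ acts on $S$.

For $g\in\widetilde G$, the map $a\mapsto gag^{-1}a^{-1}$ is an endomorphism of
$\widetilde A$. Its image meets $\bC^\times$ trivially, because commuting
elements have commuting lifts. So some member of $S$ kills this image, and is
fixed by $g$. Now ${\rm Hom}(A,\bC^\times)$ has dimension $\le3$ over $\bF_2$,
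or it is a sum of four lines permuted by $G$. By Lemma \ref{lemF}, $G$ fixes a
member of $S$. Its kernel is a normal subgroup of $\widetilde G$ which maps
isomorphically onto $A$. Hence $\xi$ is inflated from a class $\eta\ne0$ in
$H^2(P,\bC^\times)$.

\medskip
Step 2. {\it A commuting pair on which $\xi$ is non-trivial.}
Since $\eta\ne0$, the group $P$ is a four-group or $D_4$. In both cases
$H_2(P,\bZ)$ has order $2$ and is generated by $g\wedge h$ for any four-group
$\langle g,h\rangle\subset P$. (For $D_4$, note that both four-groups have
non-abelian preimages in the dihedral group of order $16$.)

Write $A$ additively. We can choose this four-group so that
\begin{equation}\label{eq3}
[A,P]=(g-1)A+(h-1)A.
\end{equation}
This is clear if $P$ is itself a four-group. If $P=D_4$, it is generated by its
two normal four-groups $P_1,P_2$, so $[A,P]$ is the sum of the submodules
$[A,P_1]$ and $[A,P_2]$. One of these contains the other, since under a
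$4$-cycle $\bF_2^4$ is the uniserial module $\bF_2[x]/(x-1)^4$. This gives
\eqref{eq3}.

In the exact sequence of low degree
\[ H_2(G,\bZ)\to H_2(P,\bZ)\to A/[A,P], \]
the second map sends $g\wedge h$ to the class of $[g',h']$, where $g',h'\in G$
are lifts of $g,h$. The first map is onto, since $\xi\ne0$. By \eqref{eq3},
$[g',h']=(h-1)a-(g-1)b$ for some $a,b\in A$. Then $ag'$ and $bh'$ commute, and
$\xi(ag'\wedge bh')=\eta(g\wedge h)\ne1$. This contradicts $\xi\in B_0(G)$.
\end{proof}

\section{Proof of Theorem \ref{thMain}}\label{sePT}

By Theorems \ref{thSa} and \ref{thB}, only $H^2_u(G,M)$ has to be determined.
This group is additive in $M$, and no group in Table 1 fixes a non-zero vector.
So the case of rank $\le3$ follows from that of rank $4$ by adding trivial
summands.

Let $M$ have rank $4$, and let $X$ be exceptional for $G$. The Sylow subgroups
of odd order are bicyclic, so $X$ is exceptional for a Sylow $2$-subgroup $P$.
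As $|P|\ge8$, the normal subgroup $P\cap SL(M)$ is non-trivial and contains a
central involution of $P$. This involution has trace $0$ or equals $-1$. By
Theorems \ref{thD} and \ref{thQ}, we may assume that $M=L$ and that either
$P=D$, or $Q\subset G$ and $X^Q=\emptyset$.

\medskip
Step 1. {\it If $P=D$, then $G=D$.}
Put $z=\sigma^2$. The four-group $\{1,z,\sigma\tau,\sigma^3\tau\}$ is a Sylow
$2$-subgroup of $G^+=G\cap SL(L)$. On $L/2L$, the image of $z-1$ is spanned by
$(1,1,0,0)$. The image of $\sigma\tau-1$ contains the independent vectors
$(1,1,0,0)$ and $(0,0,1,0)$. So $z$ is conjugate neither to $\sigma\tau$ nor to
its conjugate $\sigma^3\tau$.

The normalizer of the four-group in $G^+$ acts on it through a group of odd
order which fixes $z$, and so acts trivially. By Burnside's transfer theorem,
$G^+$ has a normal $2$-complement $N$. Thus $G=N\rtimes D$.

An element of $N$ which commutes with $z$ preserves the tori $T_\pm$ of Section
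\ref{se2} and fixes $e$. Having odd order, it is trivial on $T_\pm[2]$, and so
it is trivial by Theorem \ref{thMi} (2). Therefore the involution $z$ acts on
$N$ without non-trivial fixed points. It follows that $z$ inverts $N$ and that
$N$ is abelian.

Now $N$ acts faithfully and diagonalizably on $L\otimes\overline{\bF}_2$, and
$z$ exchanges the eigenspaces of $\chi$ and $\chi^{-1}$. Since $z-1$ has rank
one, at most one pair of non-trivial characters $\chi^{\pm1}$ occurs. So $N$ is
cyclic, and the commutator $z=[\sigma,\tau]$ centralizes it. Hence $N=1$.

\medskip
Step 2. {\it If $Q\subset G$ and $X^Q=\emptyset$, then $Q$ is normal in $G$ and
$C_G(Q)=\{\pm1\}$.}
The centralizer consists of right multiplications by units of $L$. If it is
larger than $\{\pm1\}$, it contains an element $c$ with $c^2=-1$ or
$c^2+c+1=0$. Lemma \ref{lemC} excludes the first case. In the second, $X^c$ has
$9$ points, and the $2$-group $Q$ would fix one of them. So
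$C_G(Q)=\{\pm1\}$.

Since $Q$ is irreducible on $\bH$, its invariant quadratic forms are the
multiples of the norm. Thus the finite group $G$ is orthogonal. It follows that
a conjugate $gQg^{-1}$ consists entirely of left multiplications or entirely of
right multiplications, by units of $L$. In the latter case it would centralize
$Q$, which is impossible. In the former it equals $Q$, the only subgroup of
order $8$ in $L^\times$.

\medskip
Step 3. {\it In the situation of Step $2$, $G$ is conjugate to a group of
{\rm Table 1}.}
By Step 2, $G/Q$ embeds in ${\rm Out}(Q)\simeq\Sigma$. After conjugating by a
power of $\omega$, its image is $1$, $\langle\theta\rangle$,
$\langle\omega\rangle$ or $\Sigma$. For each $s$ in this image, $G$ contains an
element
\[ g:x\mapsto s(x)b,\qquad b\in L^\times. \]

Case 3.1. $s=\omega$. Then $g^3$ centralizes $Q$, so $b^3=\pm1$. Replacing $g$
by $-g$ if necessary, assume $b^3=1$. Let $S$ be the set of $16$ fixed points
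of $-1$. It contains the disjoint $4$-element sets $X^i,X^j,X^k$, which $g$
permutes cyclically. The other four points form a free orbit of $Q/\{\pm1\}$.
Since $g$ centralizes no non-trivial element of $Q/\{\pm1\}$, it fixes at most
one of them.

Thus $g$ has exactly one fixed point on $S$. So it fixes no non-zero vector of
$L/2L$, and hence none of $\bH$. If $b\ne1$, then $b^{-1}$ and $\omega$ are
conjugate in $\bH^\times$, which gives $x\ne0$ with $\omega xb=x$. Therefore
$b=1$ and $\omega\in G$.

Case 3.2. $s=\theta$. Write $g(x)=(j-k)xu^{-1}$, where $u\in L$ has norm $2$.
Then $g^2(x)=-2xu^{-2}$. This map centralizes $Q$, so $u^2$ is real. Hence $u$
is one of the twelve quaternions $\pm i\pm j$, $\pm j\pm k$, $\pm k\pm i$. They
are all conjugate under $L^\times$, since $Q$ changes the signs and $\omega$
permutes the three types. Conjugating $G$ by right multiplication by a suitable
unit, we get $u=j-k$, that is, $\theta\in G$. This conjugation does not affect
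$Q$ or $\omega$.

\medskip
Step 4. {\it An exceptional action for the four groups containing $Q$.}
Put $e_q=(1+q)/2\in T$ for $q=i,j,k$. The group $F=\{0,e_i,e_j,e_k\}$ is fixed
by $Q$, and $F=T^i$ because $|T^i|=4$. One checks that
\[ \omega:e_i\mapsto e_k\mapsto e_j\mapsto e_i,\qquad
\theta:e_i\mapsto e_i,\quad e_j\leftrightarrow e_k. \]
Hence the homomorphism $f:Q\to F$ given by
\[ f(i)=e_i,\qquad f(j)=e_k,\qquad f(k)=e_j \]
is $\Sigma$-equivariant. It extends to a cocycle of $Q\rtimes\Sigma$ by
$f(qs)=f(q)$.

For this action $X^i=\frac12+F$, and $j$ acts on $X^i$ as the translation by
$e_j+e_k\ne0$. So $X^Q=\emptyset$. On the other hand, an abelian subgroup of
$GL_2(\bF_3)$ is conjugate to a subgroup of $\langle-1,\theta\rangle$, of
$\langle-1,\omega\rangle$, or of a cyclic group $\langle g\rangle$ with
$g^4=-1$. The first two groups fix $0$, and the last has a fixed point because
$V^g=0$. Thus $X$ is exceptional for all four groups.

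\medskip
Step 5. {\it The values in {\rm Table 1}.}
The case of $D$ is in Theorem \ref{thD}. Let $G$ be one of the other four
groups. Its only quaternion subgroup is $Q$. By Theorem \ref{thQ}, applied to a
Sylow $2$-subgroup, the restriction $H^2_u(G,L)\to H^2(Q,L)$ is injective.

For any affine action, $j$ acts on the coset $X^i$ of $F$ as the translation by
some $v\in F$. The element $v$ depends additively on the cohomology class, and
$v=0$ only if $X^Q\ne\emptyset$. So $H^2_u(G,L)$ embeds in
$F\simeq(\bZ/2\bZ)^{\oplus2}$. It is non-zero by Step 4.

If $\theta\in G$, then $\theta$ acts on $X^i$ and commutes there with $j$,
because $\theta j\theta^{-1}=ji$. Hence $\theta v=v$, so $v\in\{0,e_i\}$ and
$H^2_u(G,L)$ has order $2$. If $\theta\notin G$, then right multiplication by
$\omega$ commutes with $G$. This makes $H^2_u(G,L)$ a vector space over
$\bZ[\omega]/(2)=\bF_4$, so it has order $4$. \qed

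\section{Some decomposable lattices of rank $5$ and $6$}\label{seHigher}

We prove Theorem \ref{thHigher}. Part (1) is contained in Theorem \ref{thB}.
For lattices of type $3+2$, and nowhere else, we quote a result in rank $3$.
Let $J=\bZ^4/\bZ\cdot(1,1,1,1)$ with its natural action of $S_4$, and let
$V_4\subset A_4$ be the four-group.

\begin{theorem}[{Kunyavskii \cite[Proposition 1]{Ku}, with
\cite[Proposition 9.5]{CTS}}]\label{thKu}
Let $M$ be a faithful $G$-lattice of rank $3$. The group of classes in
$H^2(G,M)$ which vanish on all cyclic subgroups has order $2$ if
$(G,M)\simeq(V_4,J)$ or $(A_4,J)$, and is zero otherwise.
\end{theorem}

For a summand $M_1$ of $M$, let $G_1$ be the image of $G$ in $GL(M_1)$. If an
affine action represents a class in $H^2_u(G,M_1)$, it factors through $G_1$,
because the kernel acts by translations with fixed points. In particular
$H^2_u(G,M_1)=0$ when $M_1$ has rank $\le2$: the Sylow $2$-subgroups of $G_1$
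have fixed points by Lemma \ref{lemT} (2), and the other Sylow subgroups are
cyclic.

\begin{proof}[Proof of Theorem $\ref{thHigher}$ {\rm (2), (3)}]
Step 1. {\it Summands of rank one.}
Let $M=M_1\oplus\bZ_{\chi_1}\oplus\cdots\oplus\bZ_{\chi_r}$, where $M_1$ has
rank $4$, the $\chi_l:G\to\{\pm1\}$ are characters, and $r=1$ or $2$. Then
$G\subset G_1\times\{\pm1\}^r$. Put $K=G\cap\{\pm1\}^r$. A projection of
$\{\pm1\}^r$ onto $K$ gives $G\simeq G_1\times K$. So $B_0(G)=0$ by
\eqref{eq2}, and the bicyclic subgroups of $G_1$ are the images of those of
$G$. Consequently
\[ \Br_u(\bC(M)^G)\simeq H^2_u(G_1,M_1). \]
This is non-zero exactly when $(G_1,M_1)$ is in Table 1.

\medskip
Step 2. {\it Counting these pairs.}
For a sign character $\chi$, consider the composition pairing
\[ {\rm Hom}_G(\bZ_\chi,M)\times{\rm Hom}_G(M,\bZ_\chi)\to\bZ/2\bZ. \]
The summand $M_1=L$ contributes nothing to its rank. Indeed, $Q$ has no stable
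line in $L$, and for $D$ the relevant linear forms are the multiples of $2x_3$
or $2x_4$, which are even on the coordinate axes. So the rank is the number of
$l$ with $\chi_l=\chi$. Thus $(G,M)$ determines the $\chi_l$ up to order, and
therefore also the character of $M_1$ and its kernel $K$.

An isomorphism between two of our pairs hence induces an automorphism of $G_1$
which preserves traces. For $G_1=D$, it fixes every sign character, since
$\tau$ and $\sigma\tau$ have different traces. For $QD_8$, $SL_2(\bF_3)$ and
$GL_2(\bF_3)$, every automorphism does so, since distinct subgroups of index
$2$ are non-isomorphic. For $G_1=Q$, all permutations of the three non-trivial
sign characters are induced by $\Sigma\subset GL(L)$. Modulo these
permutations, let $a$ be the number of sign characters of $G_1$, and let $b$ be
the number of unordered pairs of them, with repetition allowed.

The group $G$ is determined by $K$ and a homomorphism $G_1\to\{\pm1\}^r/K$.
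For $r=1$ this gives $a+1$ pairs. For $r=2$ there are two subgroups $K$ of
order $2$ up to exchange of the coordinates, and we get $b+2a+1$ pairs.

\begin{center}
Table 2: the number of pairs of types $4+1$ and $4+1+1$\\[1mm]
\begin{tabular}{l|ccccc|c}\hline
$G_1$ & $D_4$ & $Q_8$ & $QD_8$ & $SL_2(\bF_3)$ & $GL_2(\bF_3)$ & total\\\hline
$(a,b)$ & $(4,10)$ & $(2,4)$ & $(4,10)$ & $(1,1)$ & $(2,3)$ & \\
$4+1$ & $5$ & $3$ & $5$ & $2$ & $3$ & $18$\\
$4+1+1$ & $19$ & $9$ & $19$ & $4$ & $8$ & $59$\\\hline
\end{tabular}
\end{center}

\medskip
Step 3. {\it Type $3+2$.}
Let $M=M_1\oplus M_2$ with ranks $3$ and $2$. Then
$\Br_u(\bC(M)^G)\simeq H^2_u(G,M_1)$. By Theorem \ref{thKu}, this is non-zero
if and only if $M_1=J$, $G_1=V_4$ or $A_4$, and no bicyclic subgroup of $G$
maps onto $V_4$. It then has order $2$.

Assume these conditions, and let $P$ be a Sylow $2$-subgroup of $G$. It maps
onto $V_4$, and by the last condition its centre maps trivially. So $P$ is
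non-abelian. The kernel of $P$ on $M_2$ is central in $P$ and embeds in $V_4$,
so it is trivial. By Theorem \ref{thMi} (4), the image of $G$ in $GL(M_2)$ is
$W$. The kernel of $G$ on $M_2$ is a normal subgroup of $G_1$ of odd order, so
it is trivial too.

Thus $G\simeq W$, acting on $J$ through a surjection $W\to V_4$. This
surjection is unique up to automorphisms of $V_4$, all of which are induced by
$S_4\subset GL(J)$. Conversely, no abelian subgroup of $W$ maps onto $V_4$. We
obtain exactly one pair, which is the exceptional lattice of
\cite[Theorem 6.2]{HKK}.

The centre of this group acts trivially on $M/2M$, whereas the centre of $D$
acts non-trivially on $L/2L$. So the pair is not among the $18$ of Table 2, and
there are $19$ in all.
\end{proof}

\end{document}
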